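\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\h}{\mathcal H}
\newcommand{\bh}{B(\h)}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\ot}{\otimes}
\newcommand{\amp}{^{(\infty)}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Equivariant Holomorphic Functions on Operator Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract: On a balanced open set of $d$-tuples of operators on an infinite dimensional Hilbert space, every holomorphic function that commutes with unitary conjugation is a free power series. We prove this, and find all the unital Banach algebras in which the corresponding statement holds. We also characterize the limits of free polynomials on connected operator domains, and show that for $d\geq 2$ no countable family of functions yields a Runge theorem.

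\section{Introduction}

How can one recognize that a function of $d$ non-commuting operators is a limit of free polynomials? Such a function cannot depend on a choice of basis. In the theory begun by J.L.~Taylor \cite{tay73} and developed in \cite{kvv14}, one asks in addition that it respect direct sums. For matrices this second demand cannot be omitted, as the trace shows. We shall see that in infinite dimensions it can, and that in a Banach algebra with trivial center, traces are the only obstruction.

Throughout, $\A$ is a unital complex Banach algebra. Points of $\A^d$ are written $x=(x^1,\dots,x^d)$, with the maximum norm, and algebraic operations on tuples are performed coordinatewise. Holomorphic means Fr\'echet holomorphic. A non-empty set is balanced if it is invariant under multiplication by scalars of modulus at most one. A trace is a linear map that vanishes on all commutators $[a,b]=ab-ba$. We fix a separable infinite dimensional Hilbert space $\h$.

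\begin{definition}
Let $D\subseteq\A^d$. A function $F:D\to\A$ is intertwining preserving (IP) if, for all $x,y\in D$ and $T\in\A$,
\[
Tx=yT\quad\Longrightarrow\quad TF(x)=F(y)T.
\]
It is equivariant if this holds for invertible $T$. When $\A$ is a $C^*$-algebra, it is unitarily equivariant if this holds for unitary $T$.
\end{definition}

J.~Agler and J.E.~McCarthy \cite[Thm.~4.1]{am15} considered balanced open sets in $\bh^d$ that are closed under countable direct sums. They identified the free power series on such sets, and the functions approximable by free polynomials on finite subsets, with the functions that are IP and sequentially strong operator continuous (SSOC). (Their definition of IP has a second clause, on direct sums, which follows from the first by intertwining with coordinate maps.)

M.~Augat and McCarthy \cite{aum21} replaced SSOC by local boundedness, needed only finite direct sums, and allowed operator algebras that contain spatial copies of the upper triangular matrices over themselves. Both proofs evaluate $F$ on block matrices. So the algebra, the domain and the function must all be compatible with direct sums.

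Our main result removes all three requirements, and gives the exact range of algebras.

\begin{theorem}\label{main}
Suppose $\A$ has center $\C$ and no non-zero bounded trace $\A\to\C$. Let $D\subseteq\A^d$ be any balanced open set. For $F:D\to\A$, these statements are equivalent:

(i) $F$ is holomorphic and equivariant. (If $\A$ is a $C^*$-algebra, unitary equivariance is enough.)

(ii) $F=\sum_{k\geq0}P_k$, absolutely and uniformly on compact subsets of $D$, with $P_k$ a free polynomial that is homogeneous of degree $k$.

(iii) On each compact subset of $D$, $F$ is a uniform limit of free polynomials.

Conversely, if $\A\neq\C$ is a unital Banach algebra in which (i) implies (ii) for some balanced open set $D$, then $\A$ has center $\C$ and no non-zero bounded trace.
\end{theorem}

For a $C^*$-algebra, the condition on traces means that there is no tracial state. The theorem thus applies to $\bh$, the Calkin algebra, the Cuntz algebras and all infinite factors. It also applies to $B(\ell^p)$, where any trace satisfies $\tau(a\amp)=\tau(a)+\tau(a\amp)$. Here and below, $a\amp=a\oplus a\oplus\cdots$.

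C.~Procesi \cite{pro76} proved that equivariant polynomial maps of matrices are trace polynomials, and I.~Klep and \v S.~\v Spenko \cite{ks17} applied this to free function theory. Theorem~\ref{main} comes from a version of Procesi's theorem for every $\A$ that has no finite dimensional representation (Theorem~\ref{trace}). It also follows that holomorphic IP functions on balanced sets are free power series over any infinite dimensional simple unital $C^*$-algebra, for example a II$_1$ factor (Theorem~\ref{cstar}).

In a general algebra we assume holomorphy. In $\bh$ it can be deduced, and the domain need not be balanced. We identify all separable infinite dimensional Hilbert spaces with $\h$; for unitarily invariant sets and unitarily equivariant functions, the choice of identification is immaterial.

\begin{definition}
An operator domain is a non-empty, open, unitarily invariant set $D\subseteq\bh^d$ that contains $x\oplus y$ and $x\amp$ whenever it contains $x$ and $y$. It is closed under summands if $x,y\in\bh^d$ and $x\oplus y\in D$ imply $x,y\in D$.
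\end{definition}

The NC domains of M.~Mancuso \cite{man20} are operator domains. Non-empty polyhedra $\{x:\|\delta(x)\|<1\}$, where $\delta$ is a matrix of free polynomials, are operator domains closed under summands.

\begin{theorem}\label{auto}
A unitarily equivariant function $F$ on an operator domain $D$ is IP, and holomorphic, in each of these cases:

(a) $F$ is SSOC. It suffices that $F(u_n^*xu_n)\to F(y)$ strongly whenever $x,y\in D$, the $u_n$ are unitary, and $u_n^*xu_n\to y$ strongly.

(b) $D$ is connected and $F$ is holomorphic.

(c) $D$ is connected and closed under summands, and $F$ is norm continuous and equivariant.
\end{theorem}

For functions of a single operator, the interplay of continuity and equivariance was studied by A.~Brown, C.-K.~Fong and D.~Hadwin \cite{bfh78} and by Hadwin \cite{had78a,had78b}. Our use of Voiculescu's theorem follows the spirit of Hadwin's work.

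In Section~\ref{secapp} we determine which functions on a connected operator domain are limits of free polynomials. One might hope that, as in Runge's theorem, every IP function is at least a limit of rational functions. This fails, and no other countable supply of functions will do.

\begin{theorem}\label{norunge}
Let $d\geq2$, and let $\mathcal G$ be a countable family of IP functions, each defined on its own operator domain. There are a connected operator domain $D$, an IP function $F$ on $D$, and a point $X\in D$, such that
\[
\|F(X)-G(X)\|\geq1
\]
for every $G\in\mathcal G$ that is defined at $X$.
\end{theorem}

\section{Invariant multilinear forms}

Fix $n\geq1$, and let $\R=\A^{\ot n}$ be the algebraic tensor power. For $a\in\A$, let $a_{[i]}$ be the tensor with $a$ in slot $i$ and $1$ elsewhere. The symmetric group $\Sn$ acts on $\R$ by automorphisms, with $\sigma(a_{[i]})=a_{[\sigma(i)]}$. Ideals are two-sided and need not be closed.

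\begin{lemma}\label{ideal}
Let $\I$ be an ideal of $\R$. Suppose that, for all maximal ideals $\p_1,\dots,\p_n$ of $\A$, there are $c_i\notin\p_i$ with $c_1\ot\cdots\ot c_n\in\I$. Then $\I=\R$.
\end{lemma}

\begin{proof}
Otherwise $\I$ lies in a maximal ideal $\mathfrak m$. Choose maximal ideals $\p_i\supseteq\{a:a_{[i]}\in\mathfrak m\}$, and take $c_i$ as in the hypothesis. The ideal $\I_i$ generated by $(c_i)_{[i]}$ is not contained in $\mathfrak m$. But $\I_1\cdots\I_n$ is generated by $c_1\ot\cdots\ot c_n$, so it is contained in $\mathfrak m$. This is impossible, as maximal ideals are prime.
\end{proof}

Irreducible will mean algebraically irreducible. We use the Jacobson density theorem for complex Banach algebras \cite{bd73}: in an irreducible representation, the action of an element of $\A$ on finitely many linearly independent vectors can be prescribed arbitrarily.

The next lemma says that $\R$ is a Galois extension of the algebra of symmetric tensors, in the sense studied for commutative rings by Chase, Harrison and Rosenberg \cite{chr65}.

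\begin{lemma}\label{galois}
If every irreducible representation of $\A$ has dimension at least $n$, there are finitely many $u_\nu,v_\nu\in\R$ such that
\begin{equation}\label{coords}
\sum_\nu u_\nu v_\nu=1,\qquad \sum_\nu u_\nu\sigma(v_\nu)=0\quad(\sigma\neq{\rm id}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\I$ be the set of sums $\sum u_\nu v_\nu$, taken over all finite families that satisfy the second condition in \eqref{coords}. That condition is preserved on replacing $u_\nu,v_\nu$ by $wu_\nu,v_\nu w'$. So $\I$ is an ideal, and we must show $\I=\R$.

Let $h\in\A$ and put $z_j=h^{j-1}$. In commuting variables, expand
\[
\prod_{i<j}(t_j-s_i)=\sum_\nu f_\nu(s_1,\dots,s_n)\,g_\nu(t_1,\dots,t_n),
\]
and let $u_\nu,v_\nu$ be the values of $f_\nu,g_\nu$ at $(h_{[1]},\dots,h_{[n]})$. Then
$\sum u_\nu\sigma(v_\nu)=\prod_{i<j}(h_{[\sigma(j)]}-h_{[i]})$.
If $\sigma\neq{\rm id}$, then $\sigma(j)<j$ for some $j$, and the product vanishes. By Vandermonde's formula, therefore,
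\begin{equation}\label{vander}
\sum_{\rho\in\Sn}\sgn(\rho)\,z_{\rho(1)}\ot\cdots\ot z_{\rho(n)}\ \in\ \I .
\end{equation}

Now let $\p_1,\dots,\p_n$ be maximal ideals. For each distinct one, choose an irreducible representation with that kernel, and independent vectors $\xi_1,\dots,\xi_n$ in it. By density and the Chinese remainder theorem, there are $h,a_1,\dots,a_n\in\A$ such that, in all these representations,
\[
h\xi_j=\xi_{j+1}\quad(j<n),\qquad a_j\xi_l=\delta_{jl}\xi_1 .
\]
Form the Capelli expression
\[
C(y_1,\dots,y_n)=\sum_{\rho\in\Sn}\sgn(\rho)\,a_1y_{\rho(1)}a_2y_{\rho(2)}\cdots a_ny_{\rho(n)},
\]
and let $c=C(z_1,\dots,z_n)$. Since $a_jz_l\xi_1=\delta_{jl}\xi_1$, we have $c\xi_1=\xi_1$. So $c$ lies in no $\p_i$.

Let $C_i(y)$ be the result of replacing the $i^{\rm th}$ argument of $C(z_1,\dots,z_n)$ by $y$. As $C$ is alternating, $C_i(z_j)=\delta_{ij}c$. Each $C_i$ is a sum of maps $y\mapsto ayb$, so $C_1\ot\cdots\ot C_n$ maps $\I$ into itself. It sends \eqref{vander} to $c\ot\cdots\ot c$, and Lemma~\ref{ideal} applies.
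\end{proof}

\begin{prop}\label{decomp}
Let $\A$ be as in Lemma~\ref{galois}, and let $\omega$ be a linear functional on a unital $\R$-bimodule $M$, with
\begin{equation}\label{inv}
\sum_i\omega(a_{[i]}m)=\sum_i\omega(ma_{[i]})\qquad(a\in\A,\ m\in M).
\end{equation}
Put $\theta_\sigma(m)=\sum_\nu\omega(\sigma(v_\nu)\,m\,u_\nu)$. Then $\omega=\sum_{\sigma\in\Sn}\theta_\sigma$, and
\begin{equation}\label{twist}
\theta_\sigma(mw)=\theta_\sigma(\sigma(w)m)\qquad(w\in\R,\ m\in M).
\end{equation}
\end{prop}

\begin{proof}
The elements $w$ with $\omega(wm)=\omega(mw)$ for all $m$ form a unital subalgebra of $\R$. It contains the power sums $\sum_i(a_{[i]})^j$, so by Newton's identities it contains $a\ot\cdots\ot a$. By polarization it contains all symmetric tensors.

What remains is the usual computation for a Galois extension. Let $E(w)=\sum_\sigma\sigma(w)$, a symmetric tensor. From \eqref{coords}, and its image under $\sigma^{-1}$,
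\[
\sum_\nu u_\nu E(v_\nu w)=w=\sum_\nu E(wu_\nu)v_\nu .
\]
Hence $\sum_\sigma\theta_\sigma(m)=\sum_\nu\omega(mu_\nu E(v_\nu))=\omega(m)$. Also
\begin{align*}
\theta_\sigma(mw)
&=\sum_{\mu,\nu}\omega\big(\sigma(v_\nu)\,m\,u_\mu E(v_\mu wu_\nu)\big)
=\sum_{\mu,\nu}\omega\big(\sigma(E(v_\mu wu_\nu)v_\nu)\,m\,u_\mu\big)\\
&=\sum_\mu\omega\big(\sigma(v_\mu w)\,m\,u_\mu\big)=\theta_\sigma(\sigma(w)m).\qedhere
\end{align*}
\end{proof}

\section{Power series}

\begin{definition}
A trace monomial on $\A^d$ is a function
\[
x\mapsto\tau\big(w_1(x),\dots,w_r(x)\big)\,w_0(x),
\]
where the $w_i$ are words, non-empty for $i\geq1$, and $\tau$ is a bounded $r$-linear map from $\A^r$ to the center of $\A$ that is a trace in each variable. (For $r=0$, $\tau$ is a central element.) Its degree is the total length of the words. A trace polynomial is a finite sum of trace monomials.
\end{definition}

In a II$_1$ factor, $\tau$ is a scalar multiple of ${\rm tr}\ot\cdots\ot{\rm tr}$, so these are the usual trace polynomials.

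\begin{theorem}\label{trace}
Suppose $\A$ has no finite dimensional representation, and let $F:D\to\A$ be holomorphic on a balanced open set $D\subseteq\A^d$. Then $F$ is equivariant if and only if $F=\sum_{k\geq0}P_k$, with $P_k$ a homogeneous trace polynomial of degree $k$. The series converges absolutely and uniformly on compact subsets of $D$. If $\A$ is a $C^*$-algebra, unitary equivariance is enough.
\end{theorem}

\begin{proof}
Trace polynomials are equivariant, which gives one direction. For the other, let $\sum P_k$ be the Taylor series of $F$ at $0$. Thus $P_k(x)=\Lambda_k(x,\dots,x)$ with $\Lambda_k$ bounded, symmetric and $k$-linear \cite{din99}. If $K\subset D$ is compact, so is $\{\lambda x:x\in K,\ |\lambda|\leq t\}$, and this set lies in $D$ for some $t>1$. Cauchy's estimates give $\sup_K\|P_k\|=O(t^{-k})$, and the series converges to $F$ as stated.

(Equivariance of the coefficients) Differentiating $F(e^{ta}xe^{-ta})=e^{ta}F(x)e^{-ta}$ at $t=0$ gives
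\begin{equation}\label{inf}
DF(x)\big([a,x]\big)=[a,F(x)].
\end{equation}
Under unitary equivariance we get this for skew-adjoint $a$, and then for all $a$ by complex linearity. Comparing homogeneous terms and polarizing,
\begin{equation}\label{multi}
\sum_i\Lambda_k(x_1,\dots,[a,x_i],\dots,x_k)=[a,\Lambda_k(x_1,\dots,x_k)].
\end{equation}
Restrict each argument of $\Lambda_k$ to one coordinate of $\A^d$. This gives a bounded $k$-linear map $\Phi:\A^k\to\A$ satisfying the same identity, and $P_k(x)$ is a sum of $d^k$ terms of the form $\Phi(x^{j_1},\dots,x^{j_k})$. It suffices to show that each $\Phi$ is a trace polynomial.

(Decomposition) Make the dual space $\A^*$ a bimodule by $(afb)(y)=f(bya)$. Take $n=k+1$, number the slots $0,\dots,k$, and on $M=\A^*\ot\A^{\ot k}$ define
\[
\omega(f\ot x_1\ot\cdots\ot x_k)=f(\Phi(x_1,\dots,x_k)).
\]
Then \eqref{multi} gives \eqref{inv}. The formula for $\theta_\sigma$ in Proposition~\ref{decomp} shows that
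\[
\theta_\sigma(f\ot x_1\ot\cdots\ot x_k)=f(\Phi_\sigma(x_1,\dots,x_k)),
\]
where $\Phi_\sigma$ is a finite sum of maps $b_0\Phi(a_1x_1b_1,\dots,a_kx_kb_k)a_0$. So $\Phi_\sigma$ is bounded and $\A$-valued, and $\Phi=\sum_\sigma\Phi_\sigma$.

(Cycles) By \eqref{twist}, a factor may be moved between the right of slot $i$ and the left of slot $\sigma(i)$ without changing $\theta_\sigma$. For a cycle $(i,\sigma(i),\dots)$ that avoids $0$, we may thus collect the product $x_ix_{\sigma(i)}\cdots$ in slot $i$, leaving $1$ in the other slots of the cycle. Call these products $y_1,\dots,y_r$. For the cycle $(0,\sigma(0),\dots,\sigma^l(0))$, we collect $y_0=x_{\sigma(0)}\cdots x_{\sigma^l(0)}$ on the right of $f$. This yields
\[
\Phi_\sigma(x_1,\dots,x_k)=y_0\,\tau_\sigma(y_1,\dots,y_r),
\]
where $\tau_\sigma$ is $\Phi_\sigma$ with $1$ in all the vacated slots. Carrying a factor once around a cycle that avoids $0$ shows that $\tau_\sigma$ is a trace in the corresponding variable. Carrying it around the cycle of $0$ shows that $fa$ and $af$ agree on the range of $\tau_\sigma$, for all $f$ and $a$. So that range is central.
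\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Rightarrow$ (ii). A finite dimensional irreducible representation has closed kernel, so it would give a non-zero bounded trace. Theorem~\ref{trace} therefore applies. By Hahn--Banach every trace monomial with $r\geq1$ is zero, and those with $r=0$ are scalar multiples of words.

(ii) $\Rightarrow$ (iii). Take partial sums.

(iii) $\Rightarrow$ (i). The function is equivariant, continuous, and holomorphic on complex lines, hence holomorphic.

(Converse) A central constant is equivariant, so by (ii) it is a scalar. If $\tau\neq0$ is a bounded trace, then $x\mapsto\tau(x^1)1$ is linear and equivariant. By (ii) there is $\lambda\in\C$ with $\tau(a)1=\lambda a$ for all $a$. As $\lambda\neq0$, this forces $\A=\C$.
\end{proof}

The hypothesis on representations in Theorem~\ref{trace} cannot be dropped. Let $\A$ be the unitization of $\mathcal K\oplus\mathcal K$, where $\mathcal K$ is the algebra of compact operators on $\h$. The center is $\C$ and bounded traces vanish on $\mathcal K\oplus\mathcal K$, so trace polynomials commute with the flip of the two summands. The IP function $(1\oplus0)[x^1,x^2]$ does not.

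In a $C^*$-algebra, intertwining is exactly what eliminates the traces.

\begin{theorem}\label{cstar}
Let $\A$ be a unital $C^*$-algebra with no finite dimensional representation. A holomorphic function $F:D\to\A$ on a balanced open set $D\subseteq\A^d$ is IP if and only if each of its Taylor terms $P_k$ is a free polynomial with central coefficients.
\end{theorem}

\begin{proof}
Sufficiency is clear. Let $F$ be IP, and keep the notation of the proof of Theorem~\ref{trace}. By scaling and polarization, each $\Phi$ is IP on $\A^k$. We must show that $\theta_\sigma=0$ whenever the orbit $O$ of $0$ under $\sigma$ is not all of $\{0,\dots,k\}$. By \eqref{twist}, the set $\I=\{w:\theta_\sigma(Mw)=0\}$ is an ideal, and we shall apply Lemma~\ref{ideal} to it.

Let $\p_0,\dots,\p_k$ be maximal ideals. Each $\A/\p_i$ is an infinite dimensional $C^*$-algebra, so it has a self-adjoint element with infinite spectrum. By the Chinese remainder theorem, some $h=h^*\in\A$ has infinite spectrum modulo every $\p_i$. Choosing distinct points of these spectra, we get positive $c_i,e_i\in C^*(h)$ with $c_i\notin\p_i$ and $e_ic_j=\delta_{ij}c_j$. In particular $c_ic_j=0$ for $i\neq j$.

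Let $c=c_0\ot\cdots\ot c_k$. Then $\rho(c)\sigma(c)=0$ for $\rho\neq\sigma$, so for $m=f\ot x_1\ot\cdots\ot x_k$,
\begin{equation}\label{corner}
\theta_\sigma(mc^2)=\omega(\sigma(c)mc)=f\big(c_0\,\Phi(x_1',\dots,x_k')\,c_{\sigma^{-1}(0)}\big),
\end{equation}
where $x_j'=c_{\sigma^{-1}(j)}x_jc_j$. Put $T=\sum_{i\in O}e_i$. Let $y_j=x_j'$ if $j\in O$, and $y_j=0$ otherwise. Then $Tx_j'=y_jT$ for all $j$, so $T\Phi(x')=\Phi(y)T$. This is $0$ because some $y_j$ is $0$. As $c_0=c_0T$, the quantity \eqref{corner} vanishes. Thus $c^2\in\I$, and $\I=\R$.
\end{proof}

\section{Equivariant functions are IP}

From now on $\A=\bh$.

\begin{lemma}\label{hol}
An IP function on an operator domain is holomorphic.
\end{lemma}

\begin{proof}
If $x_n\to x$ in $D$, then for large $N$ the tuple $\oplus_{n\geq N}x_n$ is close to $x\amp$, so it lies in $D$. Intertwining with coordinate maps shows that the value of $F$ there is $\oplus_{n\geq N}F(x_n)$. So $F$ is locally bounded. Locally bounded IP functions on open sets closed under finite direct sums are holomorphic; see \cite[Sec.~2]{aum21} or the proof of \cite[Lemma~3.1]{am15}.
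\end{proof}

We need two theorems from operator approximation. Write $\approx$ for approximate unitary equivalence. Voiculescu's theorem \cite[Sec.~II.5]{dav96} says that if $\mathcal C\subseteq\bh$ is a separable unital $C^*$-algebra, and $\pi$ is a unital representation on a separable space that annihilates $\mathcal C\cap\mathcal K$, then ${\rm id}\approx{\rm id}\oplus\pi$. Consequently two faithful unital representations on separable spaces, whose ranges contain no non-zero compact operator, are approximately unitarily equivalent. Note that operator domains are closed under $\approx$.

D.~Herrero's theorem \cite{her74} says that a normal operator on $\h$ whose spectrum is connected and contains $0$ is a norm limit of nilpotents.

\begin{proof}[Proof of Theorem~\ref{auto}]
By Lemma~\ref{hol}, we need only show that $F$ is IP.

(a) Suppose $z,w\in D$ and $zV=Vw$ for an isometry $V$. Choose unitaries $u_n\to V$ strongly. Then
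\[
\|(u_n^*zu_n-w)\xi\|=\|(zu_n-u_nw)\xi\|\to0
\]
for every $\xi$. So $u_n^*F(z)u_n\to F(w)$ strongly, which gives $F(z)V=VF(w)$. In particular $F$ preserves direct sums.

Now let $Tx=yT$. Put $R=(1+\varepsilon^2T^*T)^{1/2}$, with $\varepsilon>0$ so small that $w=RxR^{-1}\in D$. The isometry $V\xi=(R^{-1}\xi,\varepsilon TR^{-1}\xi)$ satisfies $(x\oplus y)V=Vw$. Its range, the graph of $\varepsilon T$, is therefore invariant for $F(x)\oplus F(y)$. That is, $TF(x)=F(y)T$.

(b) and (c). In both cases,
\begin{equation}\label{path}
F(e^{ta}xe^{-ta})=e^{ta}F(x)e^{-ta}
\end{equation}
on any interval containing $t=0$ on which $e^{ta}xe^{-ta}$ stays in $D$. In case (b) this follows by integrating \eqref{inf}, whose derivation did not use that $D$ is balanced. So $F(x)$ commutes with the commutant of $x$, and $F(x\oplus y)$ is block diagonal. It is enough to prove that its first block is always $F(x)$. Indeed, $F$ then preserves direct sums, and $Tx=yT$ says that
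$\left[\begin{smallmatrix}0&0\\T&0\end{smallmatrix}\right]$ commutes with $x\oplus y$.

For $x,y\in D$, let $G(x,y)$ be the first block of $F(x\oplus y\amp)$.

Claim 1: $G(x,y)$ does not depend on $y$.

For small $h\in\bh^d$, the tuple $x\oplus(y\ot1+h\ot N)$ lies in $D$ for all $N\in B(\ell^2)$ with $\|N\|\leq3$. Let $\psi(N)$ be the first block of $F$ at this tuple; $\psi$ is continuous. Suppose $N$ is nilpotent and $\|N\|\leq2$. Let $a$ act as the scalar $j$ on $\ker N^j\ominus\ker N^{j-1}$. Then $e^{ta}Ne^{-ta}$ is a polynomial in $e^{-t}$ without constant term, and is unitarily equivalent to $N$ for imaginary $t$. By the maximum principle it has norm at most $2$ for $t\geq0$, and it tends to $0$ as $t\to\infty$. So \eqref{path} gives
\[
\psi(N)=\psi(0),\qquad\psi(1+N)=\psi(1).
\]
Let $B$ be self-adjoint with spectrum $[0,1]$. Both $B$ and $B-1$ are limits of nilpotents, so $\psi(0)=\psi(B)=\psi(1)$. Thus $G(x,y+h)=G(x,y)$, and the claim follows by connectedness.

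Write $G(x)$ for $G(x,y)$. This function is continuous and unitarily equivariant, and in case (b) it is holomorphic.

Claim 2: $G=F$.

First let $z=x\oplus y\amp$, with $x,y\in D$. As $F(z)$ commutes with the commutant of $z$, it has the form $\alpha\oplus\beta\amp$. Relabeling the summands gives $F(z\oplus y\amp)=\alpha\oplus\beta\amp\oplus\beta\amp$. So $G(z)=F(z)$.

Now let $x\in D$ be arbitrary, and fix a point $b\in D$ of the form $b_0\amp$. Let $\mathcal C=C^*(x,b)$, and let $\pi$ be a separable unital representation of $\mathcal C$, of infinite multiplicity, with kernel $\mathcal C\cap\mathcal K$. Then $x\approx x\oplus\pi(x)\amp$. By continuity and the previous paragraph, $G(x)=F(x)$ provided that $\pi(x)\in D$.

In case (c) this proviso holds because $D$ is closed under summands. In case (b), suppose $D$ contains the ball of radius $2\varepsilon$ about $b$, and $\|x-b\|<\varepsilon$. As $C^*(b)\cap\mathcal K=0$, we have $\pi(b)\approx b$. Since $\|\pi(x)-\pi(b)\|<\varepsilon$, it follows that $\pi(x)\in D$. So $G=F$ near $b$, and hence on $D$.

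Finally, by Claim 2, $F(x\oplus y)$ is the compression of $F(x\oplus y\oplus y\amp)$ to the first two summands. As $y\oplus y\amp$ is $y\amp$, its first block is $G(x)=F(x)$.
\end{proof}

The function $\|x^1\|1$ is continuous and unitarily equivariant, and the spectral radius of $x^1$, times $1$, is locally bounded and equivariant. Neither is IP. Connectedness is needed too. On the set where the spectrum of $x^1$ misses the unit circle, consider the function that is $1$ if the spectrum lies inside the circle, and $0$ otherwise.

On operator domains, then, the intertwining hypothesis in \cite[Thm.~4.1]{am15} is needed only for unitaries.

\begin{cor}
For a function $F$ on a balanced operator domain, these statements are equivalent:

(i) $F$ is unitarily equivariant, and strongly continuous along unitary orbits in the sense of Theorem~\ref{auto}(a).

(ii) $F$ is the sum of an absolutely convergent series of homogeneous free polynomials.

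(iii) On each finite set, $F$ is a norm limit of free polynomials.
\end{cor}

\begin{proof}
Theorems \ref{auto} and \ref{main} give (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is immediate. If (iii) holds, $F$ is unitarily equivariant. A polynomial that is close to $F$ at $x$ and $y$ is then equally close at every $u_n^*xu_n$, and polynomials are SSOC.
\end{proof}

\section{Approximation on other domains}\label{secapp}

Invariant subspaces were used by Mancuso \cite{man21} and J.E.~Pascoe \cite{pas21} to obtain polynomial approximation in the weak and strong operator topologies. With Theorem~\ref{auto} they give a criterion for approximation in norm.

\begin{theorem}\label{poly}
Let $D$ be a connected operator domain. A function $F:D\to\bh$ is a norm limit of free polynomials on each finite subset of $D$ if and only if it is holomorphic and unitarily equivariant and, for each $x\in D$, every closed subspace invariant for $x$ is invariant for $F(x)$.
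\end{theorem}

\begin{proof}
Limits of polynomials preserve invariant subspaces and are IP, so necessity follows from Lemma~\ref{hol}.

Conversely, $F$ is IP by Theorem~\ref{auto}. Given $x_1,\dots,x_m\in D$, let $x=(\oplus x_i)\amp$, so that $F(x)=(\oplus F(x_i))\amp$. We must show that $F(x)$ is in the norm closed unital algebra $\mathcal B$ generated by $x$. Let $\mathcal C=C^*(x,F(x))$; then $\mathcal C\cap\mathcal K=0$. A bounded functional on $\mathcal C$ that annihilates $\mathcal B$ has the form $\langle\pi(\cdot)\xi,\eta\rangle$, with $\pi$ a separable unital representation. By Voiculescu's theorem and the continuity of $F$, we have $x\oplus\pi(x)\in D$ and
\[
F(x\oplus\pi(x))=F(x)\oplus\pi(F(x)).
\]
So $\pi(F(x))$ leaves the closure of $\pi(\mathcal B)\xi$ invariant. This subspace contains $\xi$ and is orthogonal to $\eta$, so the functional annihilates $F(x)$.
\end{proof}

We turn to Theorem~\ref{norunge}. For an operator domain $\Omega$, let $\widetilde\Omega$ be the class of tuples $z$ on Hilbert spaces, possibly finite dimensional, for which there are $x\in\Omega$ and bounded operators $U,W$ with
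\[
WU=1,\qquad Uz=xU,\qquad Wx=zW.
\]

\begin{lemma}\label{extend}
An IP function $G$ on $\Omega$ extends to a function on $\widetilde\Omega$ that preserves all intertwinings. The class $\widetilde\Omega$ contains every $2$-by-$2$ block triangular tuple whose diagonal blocks are in $\widetilde\Omega$.
\end{lemma}

\begin{proof}
Set $G(z)=WG(x)U$. If $Tz=z'T$, then $U'TW$ intertwines $x$ and $x'$, so $U'TWG(x)=G(x')U'TW$. Multiplying by $W'$ on the left and $U$ on the right gives $TG(z)=G(z')T$. The case $T=1$ shows that $G(z)$ is well-defined.

The class $\widetilde\Omega$ is closed under similarities and finite direct sums. It is open, as one sees by using $x+UhW$ for $z+h$. A block triangular tuple is similar to tuples arbitrarily near its diagonal part.
\end{proof}

We shall use Kazhdan's property (T) to obtain infinitely many uniformly separated matrix tuples, a device familiar from \cite{voi90,jp95}.

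\begin{proof}[Proof of Theorem~\ref{norunge}]
(A tree of representations) Let $\gamma_1,\dots,\gamma_r$ be a symmetric generating set of $SL_3(\mathbb Z)$. By property (T) \cite{bhv08}, there is $\kappa>0$ such that, in every unitary representation $\rho$, the self-adjoint operator $1-\frac1r\sum\rho(\gamma_i)$ is at least $\kappa$ on the orthogonal complement of the invariant vectors.

Let $p_n$ be the $n^{\rm th}$ prime. Let $\rho_n$ be the permutation representation on the space $V_n$ of functions with sum zero on the projective plane over $\mathbb F_{p_n}$. The action is doubly transitive, so $\rho_n$ is irreducible; its dimension is $k_n=p_n^2+p_n$. Fix an orthonormal basis $(e_j)$ of real functions in each $V_n$. By Schur's lemma, $\rho_m\ot\rho_n$ has no non-zero invariant vector if $m\neq n$, and for $m=n$ the invariant vectors are the multiples of
\[
\zeta_n=k_n^{-1/2}\sum_je_j\ot e_j .
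\]

Make the positive integers into a tree by joining $n$ to $2n$ and $2n+1$. Call a vertex even or odd according to the parity of its distance from $1$. By Chebyshev's estimates for $p_n$, there is $c>0$ such that
\begin{equation}\label{ratio}
\min(k_v,k_w)\geq c\sqrt{k_vk_w}
\end{equation}
for adjacent $v,w$. Let $\iota_{vw}:V_w\to V_v$ send $e_j$ to $e_j$ for $j\leq\min(k_v,k_w)$, and send any other basis vectors to $0$.

For a finite or infinite path $I$, define a tuple $y_I=(y_I^0,\dots,y_I^r)$ on $V_I=\oplus_{n\in I}V_n$ by
\[
y_I^0=\sum\iota_{vw},\qquad y_I^i=\bigoplus_{n\in I}\rho_n(\gamma_i)\quad(1\leq i\leq r).
\]
The first sum is over the edges $\{v,w\}$ of $I$, with $v$ even and $w$ odd; so $\|y_I^0\|\leq2$. Single vertices and edges count as paths.

(A function for each branch) Let $\alpha$ be an infinite path starting at $1$. Let $Q$ be the projection of $V_\alpha$ onto the even summands, and let $S$ be the unilateral shift on $\ell^2$, with $\ker S^*$ spanned by the unit vector $\delta_0$. For any $(r+1)$-tuple $y$ of operators, put
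\begin{align*}
L(y)={}&\Big(1-\frac1r\sum_{i=1}^ry^i\ot y_\alpha^i\Big)\ot1
+\frac\kappa2\,1\ot\big(Q\ot S+Q^\perp\ot S^*\big)\\
&+y^0\ot y_\alpha^0\ot(1-SS^*).
\end{align*}

Consider first a vertex $m$, for which $y_m^0=0$. If $m\notin\alpha$, the first term of $L(y_m)$ is at least $\kappa$, so $\|L(y_m)^{-1}\|\leq2/\kappa$. If $m\in\alpha$, the same holds on the complement of the reducing subspace $\zeta_m\ot\ell^2$. On that subspace $L(y_m)$ is $\frac\kappa2S$ or $\frac\kappa2S^*$, as $m$ is even or odd. Write $\eta_m=\zeta_m\ot\delta_0$.

Next let $e=\{v,w\}$ be an edge of $\alpha$, with $v$ even. Then
\[
L(y_e)=\begin{bmatrix}L(y_v)&B\\0&L(y_w)\end{bmatrix},\qquad\|B\|\leq2,
\]
and $\langle B\eta_w,\eta_v\rangle=\langle(\iota_{vw}\ot\iota_{vw})\zeta_w,\zeta_v\rangle\geq c$ by \eqref{ratio}. Consider the system
\[
L(y_v)a+Bb=\phi,\qquad L(y_w)b=\psi .
\]
The solutions of the second equation are $b=b_0+t\eta_w$, where $\|b_0\|\leq2\|\psi\|/\kappa$. The operator $L(y_v)$ is bounded below by $\kappa/2$ and has range $\eta_v^\perp$. So the condition $\langle\phi-Bb,\eta_v\rangle=0$ determines $t$, and the first equation then determines $a$. Thus $L(y_e)$ is invertible, with a bound on the inverse depending only on $\kappa$ and $c$.

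It follows that $L$ is invertible at
\[
Y_\alpha=\Big(\bigoplus_{e\text{ an edge of }\alpha}y_e\ \oplus\ \bigoplus_{m\notin\alpha}y_m\Big)\amp .
\]
Let $e_\alpha$ be the first edge of $\alpha$, and $P$ the projection of $V_{e_\alpha}$ onto $V_1$. As $L(y_1)$ is not onto, $L(y_{e_\alpha})^{-1}$ does not leave $V_1\ot V_\alpha\ot\ell^2$ invariant. So there are $\xi,\xi'\in V_\alpha\ot\ell^2$ such that
\[
f_\alpha(y)=(1\ot\xi')^*L(y)^{-1}(1\ot\xi)
\]
satisfies
\begin{equation}\label{bad}
\|P^\perp f_\alpha(y_{e_\alpha})P\|\geq1 .
\end{equation}
The function $f_\alpha$ preserves intertwinings wherever $L$ is invertible.

(Reduction to two variables) Let $E_{ij}$, $0\leq i,j\leq r$, be the matrix units on $\C^{r+1}$. Define a $d$-tuple $\widehat y$ by
\[
\widehat y^{\,1}=\sum_ii\,(1\ot E_{ii}),\qquad
\widehat y^{\,2}=\sum_iy^i\ot E_{ii}+\sum_{i\neq j}1\ot E_{ij},
\]
any other coordinates being $0$. This operation respects direct sums, block triangular forms and intertwinings. Each $1\ot E_{ii}$ is a polynomial in $\widehat y^{\,1}$, and cutting $\widehat y^{\,2}$ by these projections gives the remaining $1\ot E_{ij}$ and the $y^i\ot E_{ii}$. So there is a tuple $q$ of free polynomials with $q(\widehat y)=y\ot1$ for all $y$.

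Put $X_\alpha=\widehat Y_\alpha$ and $F_\alpha=f_\alpha\circ q$. Let $D_\alpha$ be the union of the unitary conjugates of an open ball about $X_\alpha$ on which $L\circ q$ is invertible. Since $X_\alpha$ has infinite multiplicity and the unitary group is connected, $D_\alpha$ is a connected operator domain. The function $F_\alpha$ is IP on it.

(Two branches are incompatible) Let $G$ be IP on an operator domain $\Omega$ that contains $X_\alpha$ and $X_\beta$, where $\beta\neq\alpha$. We claim that
\begin{equation}\label{far}
\|G(X_\alpha)-F_\alpha(X_\alpha)\|\geq1 .
\end{equation}

Follow $\alpha$ through $1=n_1,n_2,\dots,n_l$ to a vertex $n_l\notin\beta$, and let $I_j=\{n_j,\dots,n_l\}$. Then $\widehat y_{I_l}$ is a direct summand of $X_\beta$, and $\widehat y_e$ is a direct summand of $X_\alpha$ for each edge $e$ of $\alpha$, including $I_{l-1}$. For $j\leq l-2$, the tuple $y_{I_j}$ is upper or lower block triangular, with diagonal blocks $y_{\{n_j,n_{j+1}\}}$ and $y_{I_{j+2}}$. By Lemma~\ref{extend} and downward induction, every $\widehat y_{I_j}$ is in $\widetilde\Omega$.

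As the vertex $1$ is even, the coordinate projection $V_{I_1}\to V_{I_2}$ intertwines $y_{I_1}$ with $y_{I_2}$. Its kernel is $V_1$, so $G(\widehat y_{I_1})$ leaves $V_1\ot\C^{r+1}$ invariant. The coordinate projection $V_{I_1}\to V_{e_\alpha}$ is also an intertwining, because $n_3$, if present, is even. It is the identity on $V_1$. Hence $G(\widehat y_{e_\alpha})$ leaves $V_1\ot\C^{r+1}$ invariant. Now $G(X_\alpha)-F_\alpha(X_\alpha)$ has
\[
G(\widehat y_{e_\alpha})-f_\alpha(y_{e_\alpha})\ot1
\]
as an orthogonal summand, so \eqref{bad} gives \eqref{far}.

Thus, for each $G\in\mathcal G$, there is at most one $\alpha$ such that $G$ is defined at $X_\alpha$ and \eqref{far} fails. There are uncountably many branches, so some $(D_\alpha,F_\alpha,X_\alpha)$ has the required property.
\end{proof}

\begin{cor}
For $d\geq2$, there are an IP function $F$ on a connected operator domain, and a point $X$ of that domain, such that $\|F(X)-R(X)\|\geq1$ for every non-commutative rational expression $R$ defined at $X$.
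\end{cor}

\begin{proof}
The set where a rational expression is defined is an operator domain, if it is non-empty, and the expression is IP there. Apply Theorem~\ref{norunge} to the expressions with coefficients in $\mathbb Q+i\mathbb Q$. Their values at $X$ are dense in the values of all expressions defined at $X$.
\end{proof}

\end{document}
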